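# A short proof that operator NC functions are free power series near scalar points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augat and McCarthy proved that every derivative of an operator NC function at a scalar point is a symmetric homogeneous free polynomial in its directions. We give a short, self-contained proof in full generality. The column of monomials in $x$ almost intertwines $x$ with a truncated shift. A $2\times2$ block matrix turns this fact into a free power series for the function, with an explicit remainder. We also show that the boundedness hypothesis can be dropped.

## 1. Introduction

### Setting and statement

We use the setting of [AM]. Let $\mathcal H$ be an infinite-dimensional Hilbert space and $\mathcal A\subseteq B(\mathcal H)$ a norm-closed algebra containing $I$. Let $\mathcal T_m(\mathcal A)$ be the upper triangular $m\times m$ matrices over $\mathcal A$. Assume that for every $m$ there is a unitary $U_m:\mathcal H^m\to\mathcal H$ with

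$$U_m\,\mathcal T_m(\mathcal A)\,U_m^*\subseteq\mathcal A. \tag{1}$$

We take $U_1=I$. For a tuple of operators $x=(x^1,\dots,x^d)$, put $\|x\|=\max_j\|x^j\|$. Products such as $xL$, and block matrices of tuples, are formed coordinatewise. For a word $w=j_1\cdots j_k$ in the letters $1,\dots,d$, put $|w|=k$ and $x^w=x^{j_1}\cdots x^{j_k}$, with $x^\varnothing=I$. A *scalar point* is a tuple of scalar multiples of $I$.

Let $\Omega\subseteq\mathcal A^d$ be open. A function $F:\Omega\to B(\mathcal H)$ *preserves intertwinings* if

$$xL=Ly\ \Longrightarrow\ F(x)L=LF(y)\qquad(x,y\in\Omega,\ L\in B(\mathcal H)).$$

In [AM], an *NC domain* is a bounded open set closed under finite direct sums, up to unitaries $\mathcal H^m\to\mathcal H$. An *NC function* is a locally bounded function on an NC domain that preserves intertwinings. Its derivatives are the iterated directional derivatives

$$D^kF(a)[h_1,\dots,h_k]=\partial_{t_k}\cdots\partial_{t_1}F(a+t_1h_1+\dots+t_kh_k)\big|_{t=0}.$$

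**Theorem 1.** *Let $\Omega\subseteq\mathcal A^d$ be an open set containing a scalar point $a$. Suppose $F:\Omega\to B(\mathcal H)$ preserves intertwinings and is bounded near $a$. Then there are scalars $c_w$ such that*

$$F(a+x)=\sum_w c_w\,x^w, \tag{2}$$

*with absolute and uniform convergence for $x$ near $0$. For all $k\ge1$ and $h_1,\dots,h_k\in\mathcal A^d$, the $k$-th derivative exists and equals*

$$D^kF(a)[h_1,\dots,h_k]=\sum_{\sigma\in\mathfrak S_k}\ \sum_{j_1,\dots,j_k=1}^d c_{j_1\cdots j_k}\,h_{\sigma(1)}^{j_1}\cdots h_{\sigma(k)}^{j_k}. \tag{3}$$

*In particular, it is a symmetric, $k$-linear, homogeneous free polynomial of degree $k$ in $h_1,\dots,h_k$.*

For NC functions, the last sentence is the main theorem of [AM] (Theorem 1.9, proved in their Section 3).

### Previous results

For functions of matrix tuples, power series expansions go back to Taylor [T]; see [KV] and [HKM]. Agler and McCarthy [AgM, Theorem 3.8] obtained the expansion for $\mathcal A=B(\mathcal H)$ by reducing to matrices. This required $F$ to be sequentially continuous in the strong operator topology.

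Augat and McCarthy [AM] removed that assumption and treated every algebra satisfying (1). Theirs is the only proof I know in this generality. It has the following parts:

1. Fréchet holomorphy of $F$, quoted from [AgM].
2. The higher difference-differential operators $\Delta^kF$, and a formula for $F$ on bidiagonal matrices.
3. Multilinearity of $\Delta^kF$.
4. Evaluation of $\Delta^kF$ at scalar points.
5. Comparison of $\Delta^kF$ with $D^kF$, by a Toeplitz similarity and a limit.
6. Symmetry of $D^kF$, by induction from a quoted case $k=2$.
7. Polarization.

They then deduce the power series from the theorem on derivatives.

### What is new

The main contribution is the proof in Section 2, which reverses this order. We obtain the series directly from one norm inequality, before knowing that $F$ is even continuous. Existence, multilinearity and symmetry of the derivatives are then read off from the series.

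The proof uses no difference-differential calculus, no induction on $k$, no Cauchy estimates, and no result from the literature on NC functions. Its only outside inputs are two elementary facts: an operator commuting with all of $B(\mathcal H)$ is scalar, and a convergent power series can be differentiated term by term.

Section 3 strengthens the theorem by showing that boundedness near $a$ is automatic.

### The idea and its sources

Let $S$ be the tuple of backward shifts $(S^j\xi)_w=\xi_{wj}$, acting on square-summable families of vectors in $\mathcal H$ indexed by words. For small $x$, the column $K=(x^w)_w$ satisfies $Kx=SK$. If we could apply $F$ to $S$, we would get $KF(x)=F(S)K$, and the top entry of this identity is a power series for $F(x)$.

Up to normalization and adjoints, $K$ is Popescu's Poisson kernel [Po]. Fock space methods are used to study intertwiner-preserving functions in [MS], and nilpotent evaluations are used for matricial power series in [HKM].

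Hypothesis (1) supplies only finite triangular matrices, so we truncate $S$ and estimate the error. The estimate uses the standard $2\times2$ block trick of the subject [T, KV]. The commutant argument showing that the coefficients are scalars is also used in [AM].

## 2. Proof of Theorem 1

**Normalization.** Since $a$ is scalar, the function $x\mapsto F(a+rx)$ also preserves intertwinings. Passing to it only rescales $c_w$ by $r^{|w|}$ and the $k$-th derivative by $r^k$. Taking $r>0$ small, we may assume that $a=0$ and that $F$ is defined and bounded by $M$ on $\{x\in\mathcal A^d:\|x\|\le2\}$.

For $X\in\mathcal T_m(\mathcal A)^d$ with $\|X\|\le2$, hypothesis (1) lets us define

$$F(X)=U_m^*\,F(U_mXU_m^*)\,U_m.$$

If $X,Y$ are such tuples, of sizes $m,p$, and $L:\mathcal H^p\to\mathcal H^m$ is bounded, then

$$\|F(X)\|\le M,\qquad\text{and}\qquad XL=LY\ \Longrightarrow\ F(X)L=LF(Y). \tag{4}$$

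The implication is the hypothesis on $F$ applied to the intertwiner $U_mLU_p^*$.

**Step 1: $F$ preserves approximate intertwinings.** Let $X\in\mathcal T_m(\mathcal A)^d$ and $x\in\mathcal A^d$ have norm at most $1$, and let $K$ be a column of $m$ elements of $\mathcal A$. We claim that

$$\|KF(x)-F(X)K\|\le M\,\|Kx-XK\|. \tag{5}$$

If $Kx=XK$, this follows from (4). Otherwise, scale $K$ so that $\|Kx-XK\|=1$. Then

$$Z=\begin{bmatrix}X&Kx-XK\\0&x\end{bmatrix}$$

lies in $\mathcal T_{m+1}(\mathcal A)^d$, has norm at most $2$, and satisfies

$$Z\begin{bmatrix}K\\I\end{bmatrix}=\begin{bmatrix}K\\I\end{bmatrix}x,\qquad Z\begin{bmatrix}I\\0\end{bmatrix}=\begin{bmatrix}I\\0\end{bmatrix}X.$$

Applying (4) to these two relations gives

$$F(Z)\begin{bmatrix}0\\I\end{bmatrix}=F(Z)\begin{bmatrix}K\\I\end{bmatrix}-F(Z)\begin{bmatrix}I\\0\end{bmatrix}K=\begin{bmatrix}KF(x)-F(X)K\\F(x)\end{bmatrix}.$$

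The left side has norm at most $M$, which proves (5).

**Step 2: the coefficients.** List the words of length at most $n$ in order of increasing length, so that the empty word comes first. On $\bigoplus_{|w|\le n}\mathcal H$, define the truncated shifts $S_n=(S_n^1,\dots,S_n^d)$ by

$$(S_n^j\xi)_w=\begin{cases}\xi_{wj},&|w|<n,\\0,&|w|=n.\end{cases}$$

Each $S_n^j$ is an upper triangular contraction with entries $0$ and $I$, so $F(S_n)$ is defined.

For every $T\in B(\mathcal H)$, the operator $T\oplus\dots\oplus T$ commutes with $S_n$, and hence with $F(S_n)$ by (4). So all entries of $F(S_n)$ are scalars. Let $(c_w)_{|w|\le n}$ be its top row. Then $|c_w|\le M$.

The number $c_w$ does not depend on $n$. Indeed, the inclusion $J$ that pads a vector with zeros satisfies $S_{n+1}J=JS_n$, so $F(S_{n+1})J=JF(S_n)$.

**Step 3: the series.** Let $\|x\|\le1$, and let $K$ be the column $(x^w)_{|w|\le n}$. The $w$-th entry of $Kx^j-S_n^jK$ is $0$ if $|w|<n$, and is $x^{wj}$ for each of the $d^n$ words of length $n$. Thus

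$$\|Kx-S_nK\|\le d^n\|x\|^{n+1}.$$

The top entry of $KF(x)-F(S_n)K$ is $F(x)-\sum_{|w|\le n}c_wx^w$. So (5) gives

$$\Big\|F(x)-\sum_{|w|\le n}c_wx^w\Big\|\le M\,d^n\,\|x\|^{n+1}.$$

Together with $|c_w|\le M$, this proves (2), with absolute and uniform convergence on $\|x\|\le1/(2d)$.

**Step 4: the derivatives.** Substitute $x=t_1h_1+\dots+t_kh_k$ in (2) and multiply out. With $\tau=\sum_i|t_i|\,\|h_i\|$, the norms of the resulting terms sum to at most $M\sum_{n\ge0}(d\tau)^n$. So for small $t$ we have an absolutely convergent power series in the complex variables $t_1,\dots,t_k$.

Its derivative $\partial_{t_k}\cdots\partial_{t_1}$ at $0$ is the coefficient of $t_1\cdots t_k$. That coefficient is the sum of the terms in which each $h_i$ occurs exactly once, which is the right side of (3). ∎

## 3. Complements

The proof of the Augat–McCarthy theorem is complete. We now remove its boundedness hypothesis.

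It is known that countable direct sums force local boundedness; see the discussion of "dilatory" domains in Pascoe [Pa, Section 2]. The point here is that (1) and norm closure already supply enough such sums at a scalar point.

**Proposition 2.** *If $F$ preserves intertwinings on a neighbourhood of a scalar point $a\in\mathcal A^d$, then $F$ is bounded near $a$. Hence Theorem 1 holds without the boundedness hypothesis.*

*Proof.* After translating and scaling, we may assume that $a=0$ and that $F$ is defined for $\|x\|\le1$.

Write $U_2=[\,V\ \ W\,]$. Then $V$ and $W$ are isometries with $V^*W=0$, and (1) gives $V\mathcal AV^*\subseteq\mathcal A$ and $W\mathcal AW^*\subseteq\mathcal A$. So the isometries $V_i=W^iV$, $i\ge1$, have mutually orthogonal ranges and satisfy $V_i\mathcal AV_i^*\subseteq\mathcal A$.

Suppose $F$ is unbounded on every neighbourhood of $0$. Choose $x_i\in\mathcal A^d$ with $\|x_i\|\le2^{-i}$ and $\|F(x_i)\|\ge i$. The series $z=\sum_iV_ix_iV_i^*$ converges in norm, so $z\in\mathcal A^d$ and $\|z\|\le1$. Since $zV_i=V_ix_i$, we have $F(z)V_i=V_iF(x_i)$. Hence $\|F(z)\|\ge i$ for every $i$, a contradiction. ∎

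The description of multilinear NC functions in [AM, Theorem 1.10 and Corollary 5.3] follows, now without assuming boundedness.

**Corollary 3.** *Let $\Lambda:(\mathcal A^d)^k\to B(\mathcal H)$ be $k$-linear. Suppose that, as a function of $dk$ variables, it preserves intertwinings near some scalar point $a$. Then $\Lambda$ is a homogeneous free polynomial of degree $k$.*

*Proof.* Fix $x\in\mathcal A^{dk}$. By $k$-linearity, $\Lambda(a+tx)$ is a polynomial in $t$ whose $t^k$ coefficient is $\Lambda(x)$. By Proposition 2 and (2), this coefficient is also $\sum_{|w|=k}c_wx^w$. ∎

**Remark.** The statement of [AM, Theorem 1.10] does not mention a scalar point, but its proof uses one, and the hypothesis cannot simply be omitted. Take $\mathcal A=B(\ell^2)\oplus B(\ell^2)$, $d=k=1$, and the NC domain

$$\Omega=\{y\oplus z:\ \|y\|<1/3,\ \|z-I\|<1/3\}.$$

On $\Omega$, the bounded linear map $\Lambda(y\oplus z)=y\oplus0$ is the Riesz functional calculus of the function equal to $\zeta$ for $\operatorname{Re}\zeta<1/2$ and to $0$ for $\operatorname{Re}\zeta>1/2$. It therefore preserves intertwinings on $\Omega$, yet it is not of the form $x\mapsto cx$.
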